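# The semiclassical scattering matrix down to zero energy: all orders, and the exact range of the Langer formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin, Schlag, Staubach and Tanveer proved that, for positive potentials with inverse square asymptotics, the scattering matrix of $-h^2\partial_x^2+V$ is given by the Langer-corrected WKB formula up to a factor $1+O(h)$, uniformly as the energy tends to zero. We determine exactly which potentials with regular power-like tails have this property. For a strictly larger class we obtain an expansion to all orders in $h$, with uniform control of all energy derivatives. We also disprove their conjecture that positivity can be replaced by the absence of a zero energy resonance, and prove a formula for potentials that need not be positive.

## 1. Introduction

### 1.1. Setting

Let $P=-h^2\partial_x^2+V$, with $V\in C^\infty(\mathbb R)$ real. Write $\langle x\rangle=(1+x^2)^{1/2}$ and $Q=V-E$. Throughout, $V$ has *regular tails*: for some $R_0\ge1$ and $c_0>0$,
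$$V>0,\qquad -xV'\ge c_0V,\qquad |V^{(k)}|\le C_k|x|^{-k}V\quad(k\ge1)\qquad\text{on }|x|\ge R_0.\tag{1}$$
No asymptotic form of $V$ is assumed.

For small $E>0$, let $x_-<-R_0$ and $x_+>R_0$ be the turning points on the tails. The Liouville–Green theorem [10, Ch. 6] gives unique solutions of $PF=EF$ with
$$F_\pm=|Q|^{-1/4}\exp\Big(\frac{i\pi}4\pm\frac ih\int_{x_\pm}^x|Q|^{1/2}\Big)(1+o(1)),\qquad x\to\pm\infty .$$
Define $\tau,\rho_\pm$ by $\overline{F_\pm}-\rho_\pm F_\pm=-i\tau F_\mp$. With $W(f,g)=fg'-f'g$ we have $hW(\overline{F_\pm},F_\pm)=\pm2i$, so
$$\tau=\frac2{hW(F_+,F_-)},\qquad \rho_\pm=\frac{W(\overline{F_\pm},F_\mp)}{W(F_\pm,F_\mp)}.\tag2$$
These definitions include long-range tails. If $V\in L^1$, put
$$T_\pm=|x_\pm|\sqrt E-\int_{\pm x>|x_\pm|}\big(\sqrt{E-V}-\sqrt E\big)\,dx .$$
The Jost solutions are then $E^{1/4}e^{iT_\pm/h-i\pi/4}F_\pm$. The usual transmission coefficient is $e^{-i(T_++T_-)/h}\tau$, and the reflection coefficients are $-ie^{-2iT_\pm/h}\rho_\pm$.

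Let $D=E\partial_E$. We write $f=\mathcal O(w)$ if $|D^k(\langle x\rangle\partial_x)^lf|\le C_{kl}w$ for all $k,l\ge0$, uniformly in $0<E<E_0$ and $0<h<h_0$. An exponent $\infty$ means that the bound holds for every finite exponent.

Define the Langer potential [8] and its actions by
$$V_L=V+\frac{h^2}{4\langle x\rangle^2},\qquad S^L=\int_{\mathbb R}(V_L-E)_+^{1/2}dx,$$
$$\Theta_\pm=\int_{\pm x>R_0}\big[(E-V)_+^{1/2}-(E-V_L)_+^{1/2}\big]dx .$$
Replacing $V$ by $V_L$ changes $T_\pm$ to $T_\pm+\Theta_\pm$. We say that the *uniform Langer formula* holds if, for some $E_0,h_0>0$,
$$\tau=e^{-(S^L+i\Theta_++i\Theta_-)/h}(1+\mathcal O(h)),\qquad \rho_\pm=e^{-2i\Theta_\pm/h}(1+\mathcal O(h)).\tag L$$

### 1.2. Previous results

The main theorem of Costin, Schlag, Staubach and Tanveer [3] states that (L) holds if $V>0$ and $V=\mu_\pm^2x^{-2}+\mathcal O(|x|^{-3})$ at $\pm\infty$, with $\mu_\pm\ne0$. They conjectured that $V>0$ can be replaced by the absence of a zero energy resonance. To my knowledge, theirs is the best previous result for inverse square tails that is uniform in both $E$ and $h$; see also the survey [11].

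Costin, Donninger, Schlag and Tanveer [2] obtained a different uniform leading-order representation for exponential tails. Expansions to all orders at fixed $E>0$ are classical [1, 5, 10]. Sussman [12] obtained full expansions near a wide class of transition points, excluding double poles of the principal potential. At fixed $h$, Yafaev [15] found the low energy asymptotics for tails $|x|^{-\gamma}$ with $0<\gamma<2$, and Sussman [13] gave complete low energy expansions for short-range potentials in dimensions at least three. For the physics of tunnelling near threshold, see [6].

### 1.3. New results

**Theorem A (characterization).** *Let $V$ have regular tails. Then* (L) *holds if and only if*
$$\text{(i)}\ \ \inf_{\mathbb R}\langle x\rangle^2V>0\qquad\text{and}\qquad\text{(ii)}\ \ \int_{|x|>R_0}|x|\,\big|\partial_x(x^2V)^{-1/4}\big|^2dx<\infty .$$

For example, for positive $V$:

- With tails $|x|^{-\gamma}$, $\gamma>0$, (L) holds exactly when $\gamma\le2$.
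- With tails $x^{-2}(2+\sin\log\log|x|)$ it holds, although $x^2V$ has no limit.
- With tails $x^{-2}(1+(\log|x|)^{-\gamma}\sin\log|x|)$, $\gamma>0$, it holds exactly when $\gamma>1/2$.

Under (i) alone there is a uniform formula to all orders. It uses three objects.

*The WKB series.* Put $\mathcal R_\pm(p)=\pm p^2+h^2p^{1/2}(p^{-1/2})''$. Where $Q\neq0$, the equation $\mathcal R_{\operatorname{sgn}Q}(p)=Q$ has a unique formal solution $\sum h^{2j}p_j(x,E)$ with $p_0=|Q|^{1/2}$. In particular,
$$p_1=|Q|^{-3/2}\Big(\frac{V''}8-\frac{5V'^2}{32Q}\Big).$$

*Finite parts.* Suppose that, on one side of a turning point $x_*$, a function $f$ equals $|x-x_*|^\nu$ times a function smooth up to $x_*$, with $\nu\in\frac12+\mathbb Z$. By Taylor's formula, $f$ has exactly one primitive of the same type. The integral $\mathrm{fp}\!\int f$ is defined by giving this primitive the value $0$ at $x_*$. Set
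$$S_j=\mathrm{fp}\!\int_{x_-}^{x_+}\big(p_j(x,E)-p_j(x,0)\big)dx\quad(j\ge0),\qquad T_j^\pm=-\,\mathrm{fp}\!\int_{\pm x>|x_\pm|}p_j(x,E)\,dx\quad(j\ge1).$$

*The exact zero energy momentum.* If $V>0$, the equation $Pu=0$ has a positive decreasing solution $u_+$ and a positive increasing solution $u_-$, unique up to scalars [7, Ch. XI]. Put
$$n_\pm=\mp hu_\pm'/u_\pm,\qquad p_\sharp=\tfrac12(n_++n_-).$$
Constancy of the Wronskian gives $n_\pm=p_\sharp\pm hp_\sharp'/(2p_\sharp)$, and hence Milne's equation [9] in the form $\mathcal R_+(p_\sharp)=V$.

**Theorem B (all orders).** *Assume* (1) *and* (i). *Then $S_j,T_j^\pm=\mathcal O(1)$ for $j\ge1$. There are $E_0,h_0>0$ such that, for every $N\ge0$,*
$$\tau=\exp\Big(-\frac1h\int_{x_-}^{x_+}p_\sharp\,dx-\frac{S_0}h-\sum_{j=1}^Nh^{2j-1}\big(S_j+iT_j^++iT_j^-\big)\Big)\big(1+\mathcal O(h^{2N+1})\big),$$
$$\rho_\pm=\exp\Big(-2i\sum_{j=1}^Nh^{2j-1}T_j^\pm\Big)\big(1+\mathcal O(h^{2N+1})\big).$$

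In the setting of [3], $p_\sharp$ can be eliminated, and the error terms of that paper have complete expansions. Put
$$\omega=p_1-\frac{\operatorname{sgn}Q}{8\langle x\rangle^2|Q|^{1/2}},\qquad Z=\mathrm{fp}\!\int_{x_-}^{x_+}\omega\,dx,\qquad Y_\pm=\mathrm{fp}\!\int_{\pm x>|x_\pm|}\omega\,dx.\tag3$$

**Corollary C.** *Let $V>0$ and $V=\mu_\pm^2x^{-2}+\mathcal O(|x|^{-2-\delta})$ at $\pm\infty$, with $\mu_\pm\ne0$ and $\delta>0$. There are real functions $a_j(E),\varphi_j^\pm(E)=\mathcal O(1)$ such that, for every $N$,*
$$\tau\,e^{(S^L+i\Theta_++i\Theta_-)/h}=\exp\Big(\sum_{j=1}^Nh^{2j-1}(a_j+i\varphi_j^++i\varphi_j^-)+\mathcal O(h^{2N+1})\Big),$$
$$\rho_\pm e^{2i\Theta_\pm/h}=\exp\Big(2i\sum_{j=1}^Nh^{2j-1}\varphi_j^\pm+\mathcal O(h^{2N+1})\Big).$$
*The first coefficients are $a_1=-Z$ and $\varphi_1^\pm=Y_\pm$.*

Finally, let $V$ be arbitrary on $[-R_0,R_0]$, and put $R=R_0+1$. Let $H$ be the Dirichlet realization of $P$ on $[-R,R]$. Let $\Delta(E)=\phi(R)$, where $P\phi=E\phi$, $\phi(-R)=0$ and $h\phi'(-R)=1$. Choose a smooth $\widetilde V>0$ equal to $V$ on $|x|\ge R_0$, and mark the quantities belonging to it with a tilde.

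**Theorem D (without positivity).** *Let $V$ have regular tails and let $E_0$ be small.*

*(a) Suppose $\inf_{|x|\ge R_0}x^2V>0$, and fix $M\ge2$. For small $h$, and $0<E<E_0$ with $\operatorname{dist}(E,\operatorname{spec}H)\ge h^M$,*
$$\rho_\pm=\widetilde\rho_\pm\big(1+\mathcal O(e^{-c/h})\big),\qquad \tau=\widetilde\tau\,\frac{\widetilde\Delta}{\Delta}\big(1+\mathcal O(e^{-c/h})\big).$$
*Theorem B applies to $\widetilde\tau,\widetilde\rho_\pm$, and the excluded energies have measure $O(h^{M-1})$.*

*(b) Suppose $V\le0$ somewhere, and let $J\subset(0,E_0)$ be a compact interval of positive length. For every sufficiently small $h$ there is $E\in J$ with $\min_\pm\operatorname{Re}\rho_\pm\le Ch$.*

*(c) The potential $V=x^2/(1+x^2)^2$ has no zero energy resonance for any $h$. Nevertheless, for every small $h$ there is $E\in(h/2,2h)$ with $\rho_\pm=0$.*

Part (c) disproves the conjecture of [3], since (L) forces $|\rho_\pm|=1+O(h)$, whichever turning points are used to define the real phases. The mechanism is classical resonant tunnelling. Part (b) shows that (L) fails for *every* potential with regular tails that is not strictly positive.

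## 2. Preliminaries

In Sections 2–4 we assume $V>0$. Fix $E_0$ so small that $|x_\pm|\ge4R$ and $E_0\le2^{-c_0}\min_{|x|\le R}V$. We work in either of two regimes:

- **(U)** Condition (i) holds, and $0<E<E_0$.
- **(C)** The energy lies in a fixed compact subset of $(0,E_0)$, and (i) is not assumed.

Regime (C) is needed for Theorem D(b) and for necessity in Theorem A. We decrease $h_0$ only finitely many times. We describe the right half-line; the left is symmetric.

Consider the zones
$$\mathrm I=[0,x_+/2],\qquad \mathrm{II}=[x_+/4,4x_+],\qquad \mathrm{III}=[2x_+,\infty).$$
By (1), $E\le2^{-c_0}V$ in I, $V\asymp E$ in II, and $V\le2^{-c_0}E$ in III. Also $D\log x_+=(V/xV')(x_+)=\mathcal O(1)$. In both regimes,
$$\varepsilon(x):=\frac h{\langle x\rangle\sqrt{V+E}}\lesssim h .$$
In the three zones, $\varepsilon$ is comparable to $h/(\langle x\rangle\sqrt V)$, $h/(x_+\sqrt E)$ and $h/(x\sqrt E)$ respectively. In constructions within one zone, $\varepsilon$ denotes that simpler expression.

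We have $E/V\le(x/x_+)^{c_0}$ on $[R_0,x_+]$ and $\varepsilon\lesssim hx_+/x$ for $x\ge x_+$. Therefore
$$\int_0^{x_+}\frac EV\frac{dx}{\langle x\rangle}\lesssim1,\qquad\int_0^\infty\frac{E\,\varepsilon^n}{V+E}\frac{dx}{\langle x\rangle}\lesssim h^n\quad(n\ge1).\tag4$$

The set $\Omega=\{(x,E):0\le E\le2^{-c_0}V(x)\}$ contains zone I on both half-lines. In regime (C) we restrict it to bounded $x$. On $\Omega$, write $\mathcal O_*$ for the stronger version of $\mathcal O$ in which $D$ is replaced by $V\partial_E$. If $w$ is independent of $E$, then
$$f=\mathcal O_*(w)\ \text{ and }\ f|_{E=0}=0\quad\Longrightarrow\quad f=\mathcal O(wE/V).\tag5$$
Together, (4) and (5) will prevent a loss of $\log E$.

By induction, $p_j/p_0$ is a linear combination of terms $Q^{-j}\prod_i(Q^{(k_i)}/Q)$ with $k_i\ge1$ and $\sum k_i=2j$. Thus
$$h^{2j}p_j=\mathcal O_*(\varepsilon^{2j}\sqrt V)\ \text{ on }\Omega,\qquad h^{2j}p_j=\mathcal O(\varepsilon^{2j}\sqrt E)\ \text{ in III}.\tag6$$

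We use Borel's lemma in the following standard form. If $f_j=\mathcal O(\varepsilon^{2j}w)$, take a cutoff $\chi$ equal to $1$ near $0$, and numbers $\lambda_0=0$, $\lambda_j\to\infty$ sufficiently fast. Then $f=\sum\chi(\lambda_j\varepsilon)f_j$ satisfies $f-\sum_{j\le N}f_j=\mathcal O(\varepsilon^{2N+2}w)$ for all $N$. The same holds for $\mathcal O_*$.

Let $\hat p$ be a Borel sum of $\sum h^{2j}p_j$, on $\Omega$ and in III. For small $h_0$ we have $\hat p\asymp|Q|^{1/2}$, and
$$\mathcal R_+(\hat p)-Q=\mathcal O_*(\varepsilon^\infty V)\ \text{ on }\Omega,\qquad \mathcal R_-(\hat p)-Q=\mathcal O(\varepsilon^\infty E)\ \text{ in III}.\tag7$$

**Lemma 1.** *In regime* (U), *$p_\sharp-\hat p(\cdot,0)=\mathcal O(\varepsilon^\infty\sqrt V)$ on $\mathbb R$, where $\varepsilon=h/(\langle x\rangle\sqrt V)$.*

*Proof.* Let $n\asymp\sqrt V$, $r=n^2-hn'-V$ and $d=n_+-n$. Then $hd'=(n_++n)d+r$, so
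$$d(x)=-\frac1h\int_x^\infty r(y)\exp\Big(-\frac1h\int_x^y(n_++n)\Big)dy.\tag8$$
There is no boundary term, because $u_+,u_+'$ are bounded at $+\infty$ and $\int^\infty n=\infty$.

Take $n=\hat p+h\hat p'/(2\hat p)$ at $E=0$. Then $n_++n\ge\sqrt V/2$ and $r=\mathcal O(\varepsilon^\infty V)$. Given $N$, put $w=\sqrt V\min(\varepsilon,\delta_N)^N$. Almost everywhere,
$$|w'/w|\le C\big(1+N\mathbf 1_{\varepsilon<\delta_N}\big)\langle x\rangle^{-1}\le\frac1{4\varepsilon\langle x\rangle}=\frac{\sqrt V}{4h},$$
provided $h_0$ is small, independently of $N$, and $\delta_N$ is small. Since $|r|\le C_Nw\sqrt V$, (8) gives $|d|\le4C_Nw$.

By the differential equation for $d$, each derivative $\langle x\rangle\partial_x$ costs at most one power of $\varepsilon$. Hence $d=\mathcal O(\varepsilon^\infty\sqrt V)$. By reflection, $n_-=\hat p-h\hat p'/(2\hat p)+\mathcal O(\varepsilon^\infty\sqrt V)$. Average the two formulas. ∎

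On $\Omega$ we use the corrected momentum
$$p_*(x,E)=\hat p(x,E)-\hat p(x,0)+p_\sharp(x).$$
It solves $\mathcal R_+(p_*)=Q$ exactly at $E=0$. Lemma 1, (7) and (5) therefore give
$$\mathcal R_+(p_*)-Q=\mathcal O(\varepsilon^\infty E).\tag9$$
In regime (C), replace $p_\sharp$ by $\hat p(\cdot,0)$ here and throughout Section 3. Then (9) still holds in zone I, since there $V\asymp E\asymp1$.

## 3. The outgoing solutions and proof of Theorem B

Let $S_j^+$ be the part of $S_j$ coming from $[0,x_+]$. In zone II, with $y=x/x_+$, on either side of $y=1$ we have
$$p_j\,dx=(x_+\sqrt E)^{1-2j}|y-1|^{1/2-3j}f(y,E)\,dy,\qquad f=\mathcal O(1).$$
A finite part is controlled by finitely many derivatives of $f$, and $x_+\sqrt E\gtrsim1$. For $j\ge1$, the integrand of $S_j^+$ is $\mathcal O(E/(V\langle x\rangle))$ in zone I, by (5) and (6). The remaining pieces are bounded directly by (6). Hence $S_j^+,T_j^+=\mathcal O(1)$ for $j\ge1$.

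**Proposition 2.** *In either regime,*
$$\frac{hF_+'}{F_+}=-p_*-\frac{hp_*'}{2p_*}+\mathcal O(h^\infty)\quad\text{at }x=0\text{ and }x=R,$$
*and $\arg F_+(R)=O(h)$. Moreover $F_+(0)=p_*(0,E)^{-1/2}e^{A_+}$, where, for every $N$,*
$$A_+=\frac1h\int_0^{x_+}p_\sharp\,dx+\sum_{j=0}^Nh^{2j-1}S_j^++i\sum_{j=1}^Nh^{2j-1}T_j^++\mathcal O(h^{2N+1}).\tag{10}$$

*Proof.* **Step 1: the turning point.** We use Cherry's transformation [1]. In zone II put $y=x/x_+$ and $q(y)=V(x_+y)/E-1$. The equation becomes $\varepsilon^2u''=qu$. Here $q=(1-y)q_1$, with $q_1\asymp1$ and $q_1=\mathcal O(1)$.

Write $\sigma[f]=|f'|^{1/2}(|f'|^{-1/2})''$. We solve
$$\zeta\zeta'^2+\varepsilon^2\sigma[\zeta]=q\tag{11}$$
by a formal series $\sum\varepsilon^{2j}\zeta_j$. The first term is
$$\zeta_0=(1-y)\Big(\frac32\int_0^1\sqrt{t\,q_1(1+t(y-1))}\,dt\Big)^{2/3}.$$
It satisfies $\zeta_0=\mathcal O(1)$ and $\zeta_0'\le-c$. In the coordinate $z=\zeta_0$, the later equations have the form $(1+2z\partial_z)\zeta_j=G_j$, with $G_j$ determined by the earlier terms. They are solved by $\zeta_j(z)=\int_0^1G_j(zt^2)\,dt$. Thus every $\zeta_j$ is $\mathcal O(1)$.

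Let $\zeta$ be a Borel sum. For small $h_0$ we have $\zeta'\le-c$, and $|\zeta|\ge c$ on the overlaps with I and III. Set $\mathsf A=\sqrt\pi(\mathrm{Bi}+i\mathrm{Ai})$, which has no real zeros, and
$$\Phi_{\rm II}=E^{-1/4}\varepsilon^{-1/6}|\zeta'|^{-1/2}\mathsf A(\varepsilon^{-2/3}\zeta).$$
By (11), $h^2\partial_x^2\Phi_{\rm II}=(Q+\mathcal O(\varepsilon^\infty E))\Phi_{\rm II}$.

**Step 2: matching.** Let $\xi(z)=|z|^{3/2}(\frac23+\sum_{j\ge1}c_jz^{-3j})$ be the formal solution of $\operatorname{sgn}(z)\xi'^2+\sigma[\xi]=z$. The Airy expansions [10, Ch. 11] are formal solutions of Airy's equation and are determined by their leading terms. They can therefore be written
$$\log\mathsf A\sim-\tfrac12\log|\xi'|+\begin{cases}\xi,&z\to+\infty,\\ i\xi+i\pi/4,&z\to-\infty.\end{cases}\tag{12}$$
These expansions may be differentiated.

Expand $\Xi=h\,\xi(\varepsilon^{-2/3}\zeta)$ formally in $h^2$, on either side of $x_+$. The chain rule $\sigma[f\circ g]=(\sigma[f]\circ g)g'^2+\sigma[g]$ and (11) give $\mathcal R_{\operatorname{sgn}Q}(|\partial_x\Xi|)=Q$. By uniqueness, $|\partial_x\Xi|=\sum h^{2j}p_j$.

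Each coefficient of $\Xi$ is a half-integer power of $|x-x_+|$ times a smooth function. It is therefore the finite part integral of $p_j$ over the interval between $x$ and $x_+$. So (12) yields
$$\log\Phi_{\rm II}=-\tfrac12\log\hat p+\mathcal O(\varepsilon^{2N+1})+\begin{cases}\displaystyle\sum_{j=0}^Nh^{2j-1}\,\mathrm{fp}\!\int_x^{x_+}p_j&\text{on I}\cap\text{II},\\[3mm]\displaystyle\frac{i\pi}4+i\sum_{j=0}^Nh^{2j-1}\,\mathrm{fp}\!\int_{x_+}^xp_j&\text{on II}\cap\text{III}.\end{cases}\tag{13}$$

**Step 3: gluing.** Primes now denote $x$-derivatives. Put
$$m_{\rm I}=-p_*-\frac{hp_*'}{2p_*},\qquad m_{\rm II}=\frac{h\Phi_{\rm II}'}{\Phi_{\rm II}},\qquad m_{\rm III}=i\hat p-\frac{h\hat p'}{2\hat p}.$$
By (7), (9) and Step 1, each solves $hm'+m^2=Q+\mathcal O(\varepsilon^\infty E)$ in its zone. On the overlaps they are $\mathcal O(\sqrt E)$ and differ by $\mathcal O(\varepsilon^\infty\sqrt E)$, by (13) and Lemma 1. A partition of unity in $x/x_+$ thus gives a function $m$ on $[0,\infty)$ with
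$$\mathcal E:=hm'+m^2-Q=\mathcal O(\varepsilon^\infty E).\tag{14}$$
Let $\Phi$ solve $h\Phi'=m\Phi$, normalized for $x\ge4x_+$ by
$$\Phi=\hat p^{-1/2}\exp\Big(\frac{i\pi}4+\frac ih\int_{x_+}^xp_0-\frac ih\int_x^\infty(\hat p-p_0)\Big).$$
Then $\Phi/F_+\to1$ at infinity. Compare with (13) at $4x_+$ and integrate $m-m_{\rm II}$. This gives, throughout II,
$$\log(\Phi/\Phi_{\rm II})=i\sum_{j=1}^Nh^{2j-1}T_j^++\mathcal O(h^{2N+1}).$$
Now use (13) at $x_+/4$ and integrate $m_{\rm I}$ down to $0$:
$$\log\big(p_*^{1/2}\Phi\big)(0)=\frac1h\int_0^{x_+/4}p_*+\sum_{j=0}^Nh^{2j-1}\,\mathrm{fp}\!\int_{x_+/4}^{x_+}p_j+i\sum_{j=1}^Nh^{2j-1}T_j^++\mathcal O(h^{2N+1}).\tag{15}$$
By (5), in zone I,
$$\frac1h\Big(p_*-p_\sharp-\sum_{j=0}^Nh^{2j}\big(p_j(x,E)-p_j(x,0)\big)\Big)=\mathcal O\Big(\frac{E\,\varepsilon^{2N+1}}{V\langle x\rangle}\Big).$$
Its integral is $\mathcal O(h^{2N+1})$ by (4). By Lemma 1, so is the integral of $h^{-1}(p_\sharp-\sum_{j\le N}h^{2j}p_j(\cdot,0))$ over $[x_+/4,x_+]$. Hence (15) equals the right side of (10).

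**Step 4: the exact solution.** We claim that, for $0\le z\le y$ and $k\ge1$,
$$|\Phi(y)/\Phi(z)|\lesssim1,\qquad\big|D^k\log(\Phi(y)/\Phi(z))\big|\lesssim\varepsilon(y)^{-k-1}.\tag{16}$$
For the first bound, note that $m<0$ on $[0,x_+/4]$, and $|\Phi|\asymp E^{-1/4}$ on $[4x_+,\infty)$. In II, use that $|\Phi|\asymp|\Phi_{\rm II}|$, that $\zeta$ decreases, and that $|\mathsf A(t)|\asymp\langle t\rangle^{-1/4}\exp(\frac23t_+^{3/2})$.

For the second bound, $|D^km|\lesssim\sqrt E$ outside II. Inside II we have $|D^km|\lesssim\sqrt E\,\varepsilon^{-k}$, since $\mathsf A'/\mathsf A$ is a symbol of order $1/2$ by (12). If $[z,y]$ meets II, then $\varepsilon(y)\lesssim\varepsilon(x_+)$. Integrating and using $y\sqrt E/h\le\varepsilon(y)^{-1}$ proves (16).

The function $\Phi v$ solves $PF=EF$ exactly when $h^2(\Phi^2v')'=-\mathcal E\Phi^2v$. We solve this through
$$v(x)=1-\int_x^\infty K(x,y)v(y)\,dy,\qquad K(x,y)=\frac{\mathcal E(y)}{h^2}\int_x^y\frac{\Phi(y)^2}{\Phi(z)^2}\,dz .$$
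By (14) and (16), for all $k,n$ and $0\le x\le y$,
$$|D^kK|+|D^k\partial_xK|\lesssim h^{-2}E\langle y\rangle\varepsilon(y)^{n+2}=\frac{E\,\varepsilon(y)^n}{(V(y)+E)\langle y\rangle}.$$
By (4), the right side has integral $O(h^n)$ for $n\ge1$. The integral operator is therefore a contraction on bounded functions when $h_0$ is small. Differentiating the equation shows inductively that $D^k(v-1)$ and $D^kv'$ are uniformly $O(h^\infty)$. Also $v\to1$ at infinity, so $F_+=\Phi v$. Since $m=m_{\rm I}$ is real on $[0,R]$, all assertions follow. ∎

**Proof of Theorem B.** Apply Proposition 2 on both half-lines, with the same $p_*$. At $x=0$ we get $F_-=p_*^{-1/2}e^{A_-}$ and $hF_-'/F_-=p_*-hp_*'/(2p_*)+\mathcal O(h^\infty)$. By (2),
$$\tau=e^{-A_+-A_-}(1+\mathcal O(h^\infty)),\qquad\rho_\pm=e^{-2i\operatorname{Im}A_\pm}(1+\mathcal O(h^\infty)).\tag{17}$$
Insert (10). ∎

## 4. Sufficiency in Theorem A, and Corollary C

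Regard $V_L,S^L,\Theta_\pm$ as functions of $\theta=h^2$, and put
$$B(E,\theta)=S^L-\int_{x_-}^{x_+}\sqrt{V_L}\,dx .$$
At $\theta=0$ we have $B=S_0$ and $\Theta_\pm=0$.

**Lemma 3.** *In either regime, $\partial_\theta^lB$ and $\partial_\theta^l\Theta_\pm$ are $\mathcal O(1)$ for $l\ge1$ and $0\le\theta<h_0^2$.*

*Proof.* In I we have $\partial_\theta^l\sqrt{V_L-E}=\mathcal O_*(\langle x\rangle^{-1})$, so (5) and (4) bound the contribution to $B$. In III we have $\partial_\theta^l\sqrt{E-V_L}=\mathcal O(\sqrt E(x^2E)^{-l})$, whose integral is $\mathcal O(1)$.

On $[x_+/2,2x_+]$, substitute $x=x_+y$. Each integral becomes $x_+\sqrt E\,f(\theta/(x_+^2E),E)$. The turning point of $V_L$ stays simple and near $y=1$, and an affine change of variable fixes it. Hence all derivatives of $f$ in its first argument and in $\log E$ are bounded. These contributions are $\mathcal O((x_+\sqrt E)^{1-2l})=\mathcal O(1)$. ∎

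The first derivatives at $\theta=0$ are obtained by differentiating under the integral sign. Combining them with (10) and (17) in regime (C), we find that at each fixed small $E$, as $h\to0$,
$$h^{-1}\log\big(|\tau|e^{S^L/h}\big)\to-Z(E),\qquad h^{-1}\log\big(\rho_\pm e^{2i\Theta_\pm/h}\big)\to2iY_\pm(E).\tag{18}$$

**Proof of sufficiency.** Assume (i) and (ii), and set
$$\Lambda=\int_{x_-}^{x_+}\big(p_\sharp-\sqrt{V_L}\big)dx .$$
By Lemma 3 and Theorem B with $N=0$, it suffices to prove $\Lambda=\mathcal O(h^2)$. By Lemma 1, the integrand is $\mathcal O(h^2\langle x\rangle^{-1})$. It is independent of $E$, so $D\Lambda=\mathcal O(h^2)$. It remains to bound the integral over each tail.

Let a dot denote the derivative in $s=\log x$. Put
$$b=(x^2V)^{-1/4},\quad G=x^2V+\tfrac{h^2}4,\quad\beta=G^{-1/4},\quad\Pi=xp_\sharp,\quad a=\Pi^{-1/2}.$$
Condition (ii) says that $\int\dot b^2ds<\infty$ on each tail. The equation $\mathcal R_+(p_\sharp)=V$ becomes $\Pi^2-G=-h^2\ddot a/a$. Insert this into the elementary inequalities
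$$\frac{\Pi^2-G}\Pi\le2(\Pi-\sqrt G)\le\frac{\Pi^2-G}{\sqrt G}.$$
Using Picone's identity $-\beta^2\ddot a/a=\dot\beta^2-(\dot\beta-\beta\dot a/a)^2-\partial_s(\beta^2\dot a/a)$, we obtain
$$\dot a^2-\partial_s(a\dot a)\le\frac2{h^2}(\Pi-\sqrt G)\le\dot\beta^2-\partial_s(\beta^2\dot a/a).\tag{19}$$
By (i) and Lemma 1, the functions $a$, $\beta$ and $\dot a/a$ are bounded. Also $|\dot\beta|\le|\dot b|$, and $x\sqrt{V_L}-\sqrt G=O(h^2e^{-2s})$. Integrating (19) in $s$ gives $|\Lambda|\lesssim h^2$. ∎

*Remark.* For positive $V$ with tails $x^{-2}(2+\sin\log|x|)$, Lemma 1 gives $\dot a=\dot b+O(h^2)$. Then (19) gives $\Lambda\ge h^2(c|\log E|-C)$, so $|\tau|e^{S^L/h}\lesssim E^{ch}$. Here the Langer formula is wrong by an unbounded factor, while Theorem B applies.

**Proof of Corollary C.** We may assume $\delta\le1$. By Theorem B and Lemma 3, it suffices to expand $\Lambda$ uniformly in powers of $h^2$. Write formally
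$$\sum_{j\ge0}h^{2j}p_j(x,0)-\sqrt{V_L}=\sum_{j\ge1}h^{2j}e_j(x).$$
For $V=\mu^2x^{-2}$, with $\langle x\rangle$ replaced by $|x|$, both terms on the left equal $(\mu^2+h^2/4)^{1/2}/|x|$. Consequently $e_j=\mathcal O(\langle x\rangle^{-1-\delta})$.

On $x\ge R_0$, the functions $((\mu_+^2+h^2/4)^{1/2}\mp h/2)/x$ solve the Riccati equations $n^2\mp hn'=V$ up to $O(x^{-2-\delta})$. Let $d_\pm$ be their differences from $n_\pm$. Formula (8), and its analogue integrated forward from $R_0$, give
$$|d_+|\lesssim\frac1h\int_x^\infty\Big(\frac xy\Big)^{c/h}\frac{dy}{y^{2+\delta}},\qquad|d_-|\lesssim\Big(\frac{R_0}x\Big)^{c/h}+\frac1h\int_{R_0}^x\Big(\frac yx\Big)^{c/h}\frac{dy}{y^{2+\delta}}.$$
Both are $O(x^{-1-\delta})$. The left tail is the same, so $p_\sharp-\sqrt{V_L}=O(\langle x\rangle^{-1-\delta})$.

The remainder $r_N=p_\sharp-\sqrt{V_L}-\sum_{j\le N}h^{2j}e_j$ is thus $O(\langle x\rangle^{-1-\delta})$. By Lemma 1 it is also $\mathcal O(h^{2N+2}\langle x\rangle^{-1})$. The geometric mean of these two bounds, applied to $r_{2N+1}$, shows that $r_N=O(h^{2N+2}\langle x\rangle^{-1-\delta/2})$. Energy derivatives of $\int_{x_-}^{x_+}r_N$ are endpoint terms, controlled by the $\mathcal O$ bound. Hence
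$$\Lambda=\sum_{j=1}^Nh^{2j}\int_{x_-}^{x_+}e_j\,dx+\mathcal O(h^{2N+2}),$$
with coefficients that are $\mathcal O(1)$. Finally, (18) identifies $a_1$ and $\varphi_1^\pm$. ∎

## 5. Proof of Theorem D

**An exact formula.** We use a form of the Wigner–Eisenbud reduction [14]. The solutions $F_\pm$ for $V$ and $\widetilde V$ agree on $\pm x\ge R_0$. Put $f_\pm=F_\pm(\pm R)$ and write
$$\pm hF_\pm'(\pm R)/f_\pm=-\kappa_\pm+i\gamma_\pm,\qquad\gamma_\pm=|f_\pm|^{-2}.$$
Proposition 2 for $\widetilde V$ gives
$$\kappa_\pm\ge c,\qquad\kappa_\pm=\mathcal O(1),\qquad\gamma_\pm=\mathcal O(h^\infty),\qquad\arg f_\pm=O(h).$$
Here we use regime (U) for (a) and (c), and regime (C) for (b). Let $\kappa,\gamma$ be the corresponding diagonal matrices.

For $z\notin\operatorname{spec}H$, let $\mathcal N(z)$ map $(u(R),u(-R))$ to $(hu'(R),-hu'(-R))$ for solutions of $Pu=zu$. This matrix is symmetric, is real for real $z$, and has off-diagonal entries $-1/\Delta$.

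If $u=c_\pm\overline{F_\pm}+d_\pm F_\pm$ on the two tails, its boundary values $\mathbf u$ satisfy $(\mathcal N+\kappa-i\gamma)\mathbf u=-2i(c_+/f_+,c_-/f_-)$. With $\Gamma=(\mathcal N+\kappa-i\gamma)^{-1}$, it follows that
$$\rho_\pm=\frac{\overline{f_\pm}}{f_\pm}\big(1+2i\gamma_\pm\Gamma_{\pm\pm}\big),\qquad\tau=\frac{2\det\Gamma}{f_+f_-\Delta}.\tag{20}$$
The numbers $1+2i\gamma_\pm\Gamma_{\pm\pm}$ are the diagonal entries of the unitary matrix
$$\mathcal U=(\mathcal K+i)(\mathcal K-i)^{-1},\qquad\mathcal K=\gamma^{-1/2}(\mathcal N+\kappa)\gamma^{-1/2}.$$

**Comparison with $\widetilde V$.** Take $2E_0<\min_{[-R,R]}\widetilde V$. For complex $|z|\le2E_0$, let $\widetilde u$ solve $\widetilde P\widetilde u=z\widetilde u$, with boundary values given by a real unit vector $\mathbf v$. Then $h^2(|\widetilde u|^2)''\ge c^2|\widetilde u|^2$. The maximum principle gives
$$|\widetilde u(x)|^2\le\cosh(cx/h)/\cosh(cR/h).$$
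Thus $\widetilde u$ is exponentially small on the support of $U:=\widetilde V-V$. Since $\widetilde u$ and $h^2\widetilde u''$ are bounded, so is $h\widetilde u'$. Hence $\widetilde{\mathcal N}(z)$ is bounded and holomorphic. Integration by parts shows that $\widetilde{\mathcal N}(E)\ge0$.

The solution for $V$ with the same boundary values is $\widetilde u+(H-z)^{-1}U\widetilde u$. By Green's formula,
$$\mathbf v\cdot(\mathcal N-\widetilde{\mathcal N})\mathbf v=-\frac1h\int U\widetilde u^2\,dx-\frac1h\int U\widetilde u\,(H-z)^{-1}(U\widetilde u)\,dx.\tag{21}$$

**(a)** By (21) and Cauchy's estimates on discs of radius $h^M/2$, we have $\mathcal N-\widetilde{\mathcal N}=\mathcal O(e^{-c/h})$ at the stated energies. Since $\widetilde{\mathcal N}+\kappa\ge c$, we have $\widetilde\Gamma=\mathcal O(1)$. Therefore $\Gamma=(1+\mathcal O(e^{-c/h}))\widetilde\Gamma$, and (20) proves the formulas. Comparison with a constant potential shows that $H$ has $O(1/h)$ eigenvalues below $2E_0$. This gives the measure bound.

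**(b)** By the same count, the first third of $J$ contains a point $E'$ at distance at least $h^2$ from $\operatorname{spec}H$. By (21), $\mathcal N+\kappa$ is positive definite at $E'$.

The midpoint of $J$ equals $V(x_0)$ for some $|x_0|<R_0$. The test function $\chi((x-x_0)/h^{2/3})$ shows that $H$ has an eigenvalue within $O(h^{2/3})$ of it. So the first eigenvalue $\lambda$ above $E'$ lies in $J$. Let $\psi$ be a real eigenfunction for $\lambda$. At $z=\lambda$,
$$\int U\widetilde u\,\psi\,dx=-h^2\big[\widetilde u\psi'\big]_{-R}^R.\tag{22}$$
This is nonzero for $\mathbf v=(1,0)$. Hence (21) gives $\mathcal N_{++}(E)\to-\infty$ as $E\uparrow\lambda$.

It follows that $\mathcal N+\kappa$ is singular at some $E\in(E',\lambda)$. There $\mathcal U$ has the eigenvalue $-1$, so $\operatorname{Re}\operatorname{tr}\mathcal U\le0$. Since $\rho_\pm=\mathcal U_{\pm\pm}+O(h)$, (b) follows.

**(c)** A zero energy resonance would give a nonzero real solution $u$ tending to zero at both ends. This is impossible, because $V\ge0$ makes $u^2$ convex.

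By the harmonic approximation [4, Ch. 4], the first two eigenvalues of $H$ are $\lambda_1=h+o(h)$ and $\lambda_2=3h+o(h)$. The ground state is even. Choose $\widetilde V$ even. Then $\mathcal K$ has eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $k_e$ and $k_o$.

For odd data, only the odd spectrum of $H$ enters (21). So $k_o$ is continuous and positive on $[h/2,\lambda_1]$. The eigenvalue $k_e$ is positive at $h/2$, and by (21) and (22) it tends to $-\infty$ as $E\uparrow\lambda_1$. Thus $k_ek_o=-1$ at some intermediate energy. There
$$\mathcal U_{\pm\pm}=\frac{1+k_ek_o}{(k_e-i)(k_o-i)}=0,$$
and so $\rho_\pm=0$. ∎

## 6. Necessity in Theorem A

Assume (L). On compact energy intervals, Lemma 3 for $\widetilde V$ gives $\Theta_\pm=O(h^2)$, so $\rho_\pm=1+O(h)$. Theorem D(b) then forces $V>0$.

Now (18) applies. By the Arzelà–Ascoli theorem, the uniform derivative bounds in (L) pass to the limit:
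$$Z=\mathcal O(1),\qquad Y_\pm=\mathcal O(1)\qquad\text{on }(0,E_0).\tag{23}$$
We show that (23) implies (i) and (ii).

On $x\ge R_0$ put
$$\ell(x)=\int_x^\infty\langle y\rangle^{-2}dy,\qquad A=\ell+\frac{V''}{3V'}.$$
Then $\ell\le1/x$, $\ell=1/x+O(x^{-3})$, and $A$ is bounded. Direct differentiation gives, on both sides of $x_+$,
$$\omega=\frac1{16}AV'|Q|^{-3/2}+\partial_x\Big[|Q|^{-3/2}\Big(\frac{5V'}{48}+\frac{\ell Q}8\Big)\Big].\tag{24}$$
The total derivative contributes nothing at infinity, and nothing at $x_+$ in a finite part integral. We also regard $A$ as a function of $v=V(x)$. By their definition, finite parts are invariant under this change of variable.

**Step 1: the phase.** By (24),
$$Y_+=-\frac1{16}\,\mathrm{fp}\!\int_0^E\frac{A(v)\,dv}{(E-v)^{3/2}}=\frac18\,\partial_E\int_0^E\frac{A(v)\,dv}{\sqrt{E-v}}.$$
The last integral tends to $0$ with $E$. Abel inversion and (23) give
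$$A(v)=\frac{8\sqrt v}\pi\int_0^1\frac{Y_+(vt)}{\sqrt{1-t}}\,dt=\mathcal O(\sqrt v),\tag{25}$$
where $\mathcal O$ now refers to the derivatives $v\partial_v$.

As before, let $s=\log x$ and $b=(x^2V)^{-1/4}$. Put $\alpha=-xV'/V$, so that $c_0\le\alpha\le C_1$. Then
$$\dot b/b=(\alpha-2)/4,\qquad x^2V''=(\alpha^2+\alpha-\dot\alpha)V.\tag{26}$$
Since $xA=O(b^{-2})$ by (25), we obtain
$$\dot\alpha=\alpha(\alpha-2)+O(b^{-2}+e^{-2s}).$$
Suppose $b(s)$ is very large. As $\dot b/b$ is bounded, $s$ is large and $b$ stays large on $[s,s+C_1]$. The error term is then at most $1$ on this interval. If $\alpha(s)\ge4$, we get $\dot\alpha\ge7$ throughout the interval, contradicting $\alpha\le C_1$. Thus $\alpha<4$ wherever $b$ is large, and so
$$b^2(6-\alpha)\ge2b^2-C.\tag{27}$$

**Step 2: the modulus.** The interval $[-R_0,R_0]$ contributes $O(1)$ to $Z$. By (24), the right tail contributes
$$Z_+=-\frac1{16}\,\mathrm{fp}\!\int_E^{V(R_0)}\frac{A(v)\,dv}{(v-E)^{3/2}}+O(1).$$
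Replacing $(v-E)^{-3/2}$ by $v^{-3/2}$ changes this by $O(1)$. On $[E,2E]$ this follows from (25) by scaling. For $v\ge2E$, the kernels differ by $O(Ev^{-5/2})$, and $A=O(\sqrt v)$.

Return to the variable $x$, and use $\ell\le1/x$, $V'<0$ and (26):
$$Z_+\ge\frac1{16}\int_{R_0}^{x_+}\Big(\frac{V'}x+\frac{V''}3\Big)V^{-3/2}dx-C=\frac1{48}\int_{\log R_0}^{\log x_+}b^2\big(\alpha(\alpha-2)-\dot\alpha\big)ds-C.$$
By (26), the last integrand equals $24\dot b^2+\partial_s\big(b^2(6-\alpha)\big)$. Apply (27) and add the same estimate for the left tail:
$$Z(E)\ge\sum_\pm\Big(\frac12\int_{R_0<\pm x<|x_\pm|}|x|\,|b'(x)|^2dx+\frac{b(x_\pm)^2}{24}\Big)-C.$$
The left side is bounded by (23). As $E$ decreases to $0$, the points $x_\pm$ run through all sufficiently distant points of the tails. Hence $b$ is bounded there, which together with $V>0$ gives (i). The integrals are bounded too, which gives (ii). ∎
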